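\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmi}{Theorem $I$}
\newtheorem*{thmip}{Theorem $I'$}
\newtheorem*{thmii}{Theorem $II$}
\newtheorem*{thmiii}{Theorem $III$}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\zv}{\Z^\nu}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ISO}{\mathcal{ISO}}
\newcommand{\ve}{\varepsilon}
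\newcommand{\uE}{\underline{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp loss of analyticity on the isospectral torus]{The sharp loss of analyticity on the isospectral torus of quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $-\partial_x^2+V$ on the line, where $V(x)=\sum_{n\in\zv}c(n)e^{2\pi i n\omega x}$, $|c(n)|\le\ve e^{-\kappa_0|n|}$ and $|n\omega|\ge a_0|n|^{-b_0}$. For small $\ve$ we prove that every reflectionless potential with the same spectrum is quasi-periodic with frequency $\omega$, and that its Fourier coefficients obey
$$
|d(n)|\le C\ve\exp\big(-(\kappa_0-C\ve^{1/(2b_0)})|n|\big).
$$
The bound of Damanik, Goldstein and Luki\'c was $\sqrt{2\ve}\,e^{-\kappa_0|n|/2}$. We also show that a loss in the rate does occur, which answers a question of theirs, and that the exponent $1/(2b_0)$ is optimal. For almost reducible analytic potentials of any size, the isospectral torus still consists of analytic quasi-periodic potentials.

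The proof represents the isospectral torus by a theta function of infinite genus. The period matrix is a Dirichlet integral over the Marchenko--Ostrovskii comb, and on integer vectors it can be bounded from below with the sharp constant, although the slits of the comb may be dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Main Results}\label{sec.1}

Let $\nu\ge2$ and let $\omega\in\R^\nu$ obey
\begin{equation}\label{eq:dc}
|n\omega|\ge a_0|n|^{-b_0},\quad n\in\zv\setminus\{0\},\qquad 0<a_0<1,\quad \nu-1<b_0<\infty,
\end{equation}
where $|n|=\sum_j|n_j|$. A real function $U$ on $\T^\nu=\R^\nu/\zv$ with Fourier coefficients $c(n)$ gives rise to the potential and the operator
\begin{equation}\label{eq:V}
V(x)=U(x\omega)=\sum_{n\in\zv}c(n)e^{2\pi i n\omega x},\qquad H_V=-\partial_x^2+V\ \text{ on }L^2(\R).
\end{equation}
We write $\cS_V$ for the spectrum of $H_V$. The class $\cP(\omega,\ve,\kappa_0)$ consists of the real potentials \eqref{eq:V} with $c(0)=0$ and $|c(n)|\le\ve e^{-\kappa_0|n|}$. It carries the $\ell^1$ distance between Fourier coefficients.

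A bounded continuous real function $Q$ is \emph{reflectionless} if the Green function of $H_Q$ satisfies $\Re G(x,x;E+i0)=0$ for all $x$ and almost all $E\in\cS_Q$. Let $\ISO(V)$ be the set of all $Q$ with $\cS_Q=\cS_V$, and let $\cR(\cS)$ be the set of all reflectionless $Q$ with $\cS_Q=\cS$. Sodin and Yuditskii \cite{SY} proved that $\cR(\cS)$ is a torus of almost periodic functions if $\cS$ is homogeneous and has finite total gap length. Their theorem does not address the decay of the Fourier coefficients of these functions.

This decay was first estimated by Damanik, Goldstein and Luki\'c \cite{DGL1}, building on \cite{DG}. For $b_0>\nu$, small $\ve$ and $V\in\cP(\omega,\ve,\kappa_0)$, and under a further Diophantine condition on each $\omega_j$, they proved
\begin{equation}\label{eq:old}
\cR(\cS_V)\subset\cP(\omega,\sqrt{2\ve},\kappa_0/2).
\end{equation}
In \cite[Remark~1.2(d)]{DGL1} they asked whether the margin between the two rates can be reduced, and whether isospectral potentials can have different rates at all. Leguil, You, Zhao and Zhou \cite{LYZZ} later showed that the gaps decay at any rate $\kappa<\kappa_0$ when $\ve$ is small depending on $\kappa$. In the inverse direction, however, the results known to us all lose a fixed fraction of the rate. The most recent one, by Binder, Damanik, Goldstein and Luki\'c \cite{BDGL2}, passes from comb heights bounded by $\ve e^{-\kappa|n|}$ to potentials in $\cP(\omega,\ve^{1/4},\kappa/3)$.

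We determine the true order of the loss.

\begin{thmi}
There are $C_1=C_1(a_0,b_0,\nu)$ and $\ve_1=\ve_1(a_0,b_0,\nu,\kappa_0)>0$ such that the following holds for $0<\ve\le\ve_1$ and $V\in\cP(\omega,\ve,\kappa_0)$.

$(1)$ We have
$$
\cR(\cS_V)=\ISO(V)\cap\cP\big(\omega,\,C_1\ve,\,\kappa_0-C_1\ve^{1/(2b_0)}\big).
$$

$(2)$ With the $\ell^1$ distance, this set is homeomorphic to a product of circles, one for each gap of $\cS_V$.
\end{thmi}

The amplitude is optimal up to the constant, because $V\in\cR(\cS_V)$. One might hope to keep the rate $\kappa_0$ as well, but this is impossible. For $Q(x)=\sum d(n)e^{2\pi in\omega x}$ and $\ve\le\ve_1$, set
$$
\kappa(Q)=\liminf_{|n|\to\infty}\frac{-\log|d(n)|}{|n|},\qquad
\Delta(\ve)=\kappa_0-\inf\{\kappa(Q):V\in\cP(\omega,\ve,\kappa_0),\ Q\in\cR(\cS_V)\}.
$$
Theorem~$I$ gives $\Delta(\ve)\le C_1\ve^{1/(2b_0)}$.

\begin{thmii}
Let $0<\ve\le\ve_1$.

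$(1)$ Let $V\in\cP(\omega,\ve,\kappa_0)$ be a nonzero trigonometric polynomial with $c(n)\ge0$, so that $\kappa(V)=\infty$. Then $\kappa(Q)<\infty$ for some $Q\in\cR(\cS_V)$.

$(2)$ Let $n\ne0$ and $V(x)=2\ve e^{-\kappa_0|n|}\cos(2\pi n\omega x)$. Then some $Q\in\cR(\cS_V)$ obeys
$$
\kappa(Q)\le\frac1{|n|}\Big(\pi+\log^+\frac{(2\pi n\omega)^2e^{\kappa_0|n|}}{\ve}\Big).
$$

$(3)$ There is $c(\omega)>0$ such that $\Delta(\ve)\ge c(\omega)\ve^{1/(2\nu-2)}$ for all small $\ve$. If $b>0$ and $\liminf_{|n|\to\infty}|n|^{b}|n\omega|<\infty$, then $\limsup_{\ve\to0}\ve^{-1/(2b)}\Delta(\ve)>0$.
\end{thmii}

\begin{remark}
(a) Let $b(\omega)$ be the infimum of the exponents $b_0$ for which \eqref{eq:dc} holds with some $a_0$. For every Diophantine $\omega$, Theorems~$I$ and $II$ give
$$
\liminf_{\ve\to0}\frac{\log\Delta(\ve)}{\log\ve}=\frac1{2b(\omega)}.
$$
For almost every $\omega$ one has $b(\omega)=\nu-1$, and then $\Delta(\ve)=\ve^{1/(2\nu-2)+o(1)}$. We do not treat the endpoint $b_0=\nu-1$.

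(b) Part $(2)$ uses neither \eqref{eq:dc} nor the smallness of $\ve$. If $|n\omega|\le e^{-\kappa_0|n|/2}$ for infinitely many $n$, it shows that no positive rate works for the whole class, however small $\ve$ is. Some arithmetic condition is therefore necessary.

(c) For $b_0>\nu$, the KdV solution constructed in \cite{BDGL1} stays in $\cR(\cS_V)$. It thus obeys the bound of Theorem~$I$ for all times.
\end{remark}

Theorem~$I$ is a special case of a statement for general weights. By a \emph{weight} we mean an even subadditive function $\phi:\zv\to[0,\infty)$ with $\phi(0)=0$. We fix an exponent $0<\alpha\le1$.

\begin{thmip}
There is $C_2=C_2(a_0,b_0,\nu,\alpha)$ with the following property. Let $\phi$ be a weight, let $0<\ve\le1/C_2$, and assume that $c(0)=0$ and
$$
|c(n)|\le\ve\exp\big(-\phi(n)-C_2(\ve^{1/(2b_0)}|n|)^\alpha\big).
$$
Then $V\in\cR(\cS_V)$, and each $Q\in\cR(\cS_V)$ has the form $\sum_{n\ne0}d(n)e^{2\pi in\omega x}$ with $|d(n)|\le C_2\ve e^{-\phi(n)}$.
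\end{thmip}

The choice $\phi(n)=\kappa_0|n|$, $\alpha<1$ shows that the rate $\kappa_0$ is preserved exactly if the small sampling function $U$ is Gevrey up to the boundary of its strip. The choice $\phi(n)=\kappa|n|^\alpha$ covers Gevrey potentials.

Next we remove the smallness assumption. An energy $E$ is called \emph{almost reducible} if the system $X'=\big(\begin{smallmatrix}0&1\\U(\theta+x\omega)-E&0\end{smallmatrix}\big)X$ can be conjugated, by maps $\T^\nu\to\mathrm{PSL}(2,\R)$ that are holomorphic in a fixed strip, to systems whose coefficients converge to a constant uniformly in that strip. The strip may depend on $E$.

\begin{thmiii}
Let $U$ be real-analytic and assume that each $E\in\cS_V$ is almost reducible. Then $V\in\cR(\cS_V)$, and there are $K,\kappa>0$ such that $\cR(\cS_V)\subset c(0)+\cP(\omega,K,\kappa)$.
\end{thmiii}

For $\nu=2$ the hypothesis holds when all energies in the spectrum are subcritical, by \cite{Av} and \cite{YZ}. We do not know whether subcriticality suffices for $\nu\ge3$.

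The proofs pass through the comb domains of Marchenko and Ostrovskii \cite{MO}.

\begin{defi}\label{def:comb}
Set $k_n=\pi n\omega$. Given numbers $h_n=h_{-n}\ge0$, $n\ne0$, which tend to $0$, let
$$
\Pi=\C_+\setminus\bigcup_{n\ne0}[k_n,k_n+ih_n],\qquad \cO=\{n:k_n>0,\ h_n>0\}.
$$
Let $\zeta:\Pi\to\C_+$ be the conformal map with $\zeta(-\bar k)=-\overline{\zeta(k)}$ and $\zeta(iy)\sim iy$ as $y\to\infty$, and let $\uE\in\R$. Then $\lambda=\uE+\zeta(k)^2$ maps the right half of $\Pi$ onto $\C_+$. Its inverse $k=\rho(\lambda)+iL(\lambda)$ extends continuously to $\R$. We call $\cS=\{E\in\R:L(E)=0\}$ the \emph{comb set} with heights $h_n$. It has the form
$$
\cS=[\uE,\infty)\setminus\bigcup_{n\in\cO}G_n,\qquad G_n=(E_n^-,E_n^+),\qquad \rho|_{G_n}=k_n,\qquad \max_{G_n}L=h_n.
$$
\end{defi}

For a potential \eqref{eq:V}, the rotation number on each gap is one of the numbers $k_n$ \cite{JM}. Suppose that the Lyapunov exponent vanishes on $\cS_V$, and that its maxima $h_n$ over the gaps tend to $0$. Then $\cS_V$ is the comb set with these heights, $\rho$ is the rotation number, and $L$ is the Lyapunov exponent \cite{JM,EY,BDGL2}. Moreover, $V$ is reflectionless by Kotani's theorem \cite{Ko}.

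Given a scale $N\ge1$, we write
\begin{equation}\label{eq:scale}
\eta=N^{-b_0},\qquad \chi(n)=(|n|/N)^\alpha,\qquad \jb{n}=1+|n|/N.
\end{equation}
The constants $\sigma_0,\sigma_1,\Lambda,C_A,C_B$ in the next two theorems are positive and depend only on $a_0,b_0,\nu,\alpha$. In particular, they do not depend on $N$ or on the weight $\phi$.

\begin{thma}
Assume that $|c(n)|\le\ve e^{-\phi(n)-\Lambda\chi(n)}$ for all $n$, where $\ve\le\sigma_0\eta^2$. Then the Lyapunov exponent vanishes on $\cS_V$, and
$$
h_n\le\frac{C_A\,\ve}{\max(|k_n|,\eta)}\,e^{-\phi(n)-2\chi(n)}.
$$
\end{thma}

\begin{thmb}
Let $\cS$ be a comb set with $\kappa_*:=\liminf_{|n|\to\infty}|n|^{-\alpha}\log(1/h_n)>0$.

$(1)$ The set $\cS$ is homogeneous and has finite total gap length. There are a constant $\bar Q$ and positive functions $\tau_z$ on $\T^\nu$, $z\in\T^\cO$, such that
$$
\cR(\cS)=\big\{\bar Q-2\partial_x^2\log\tau_z(x\omega):z\in\T^\cO\big\},
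$$
and $\sup_z\sum_n|\hat\tau_z(n)|e^{\kappa|n|^\alpha}<\infty$ for every $\kappa<\kappa_*$. In particular, each $Q\in\cR(\cS)$ has the form $\bar Q+\sum_{n\ne0}d(n)e^{2\pi in\omega x}$.

$(2)$ If $\alpha<1$, then $|d(n)|\le K_\kappa e^{-\kappa|n|^\alpha}$ for every $\kappa<\kappa_*$, uniformly on $\cR(\cS)$. If $\alpha=1$, this holds for some $\kappa>0$, and the sampling function of $Q$ is meromorphic in the full strip $\max_j|\Im\theta_j|<\kappa_*/(2\pi)$.

$(3)$ If $\ve\le\sigma_1\eta^2$ and $h_n\le\ve\,e^{-\phi(n)-2\chi(n)}/\max(|k_n|,\eta)$ for all $n\ne0$, then $|d(n)|\le C_B\ve e^{-\phi(n)}$.
\end{thmb}

\begin{remark}
(a) Theorems~A and B sharpen the direct and inverse comb theorems of \cite{BDGL2}. Parts $(1)$ and $(2)$ of Theorem~B need no smallness. The number $\kappa_*$ is an isospectral functional of the kind suggested in \cite[Remark~1.2(d)]{DGL1}. For the periodic theory in weighted spaces, see \cite{Po}.

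(b) Theorem~A is proved by a KAM scheme in the tradition of \cite{MP,El}; sharp decay rates were obtained by such schemes in \cite{LYZZ,GYZ}. What we need in addition is the threshold $\ve\asymp\eta^2$. To reach it we sum the small divisors in the manner of R\"ussmann \cite{Ru}, and we keep the resonant mode in the normal form instead of rotating it away.

(c) Theta functions of infinite genus were constructed in \cite{MT,FKT} for surfaces whose handles accumulate only at infinity. Here they may accumulate at every point of the spectrum. Our lower bound for the period matrix is a length--area argument, similar to the lower bounds for vortex energies in \cite{BBH}. The positivity of $\tau_z$ comes from an inequality of Regev and Stephens-Davidowitz \cite{RS}.

(d) The examples in Theorem~$II$ are Darboux transforms \cite{De}. That such a transform of a periodic potential need not be a translate of it was observed for Lam\'e potentials in \cite{KS}.
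\end{remark}

Section~\ref{sec.2} collects estimates for the small divisors, and Theorem~A is proved in Section~\ref{sec.3}. Sections~\ref{sec.4} and \ref{sec.5} prepare the proof of Theorem~B, which is given in Section~\ref{sec.6}. Theorems~$I$, $I'$ and $III$ are deduced in Section~\ref{sec.7}, and Theorem~$II$ is proved in Section~\ref{sec.8}.

\section{Small Divisors and Weighted Norms}\label{sec.2}

From now on $a=a_0$ and $b=b_0$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $a,b,\nu,\alpha$. By \eqref{eq:dc},
\begin{equation}\label{eq:sep}
|k_n-k_l|\ge a(|n|+|l|)^{-b}\ge a\eta\jb{n}^{-b}\jb{l}^{-b},\qquad n\ne l.
\end{equation}

\begin{lemma}\label{lem:count}
For $R\ge1$ and $t\in\R$,
$$
\sum_{|n|\le R}\frac1{\max(|k_n-t|,R^{-b})}\le CR^b.
$$
\end{lemma}

\begin{proof}
We may assume that $|\omega_\nu|=\max_j|\omega_j|$, and we note that $|\omega_\nu|\ge a$. Let $P(s)$ be the number of $n$ with $|n|\le R$ and $|k_n-t|\le s$.

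Let $s\le a/4$, and let $l=(l',l_\nu)\ne0$ be the difference of two such points. Then $|k_l|\le2s$. This gives $|l|\ge(a/2s)^{1/b}$, and also $|l_\nu|<|l'|+1$, so that $|l|\le2|l'|$. The projections of the points to $\Z^{\nu-1}$ are therefore $cs^{-1/b}$-separated, and $P(s)\le C(1+Rs^{1/b})^{\nu-1}$. For $s>a/4$, covering by intervals of length $a/2$ gives $P(s)\le C\min(sR^{\nu-1},R^\nu)$.

The sum in the lemma is at most $2\sum P(s)/s$, where $s$ runs over $2^jR^{-b}$, $j\ge0$. Since $b>\nu-1$, the terms with $s\le a/4$ contribute at most $CR^b$. The others contribute at most $CR^{\nu-1}\log(2R)\le CR^b$.
\end{proof}

Applying the lemma with $R=qN$ to the shell $(q-1)N<|n|\le qN$, we obtain
\begin{equation}\label{eq:shell}
\sum_{n\ne0}\frac{\eta\,e^{-\chi(n)}}{\max(|k_n|,\eta)}\le C\sum_{q\ge1}q^be^{-(q-1)^\alpha}\le C.
\end{equation}

The norm $|\cdot|$ of a matrix is the sum of the absolute values of its entries. For a weight $\phi$ and a scalar or matrix function $F$ on $\T^\nu$, set
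$$
\|F\|_{1,\phi}=\sum_n|\hat F(n)|e^{\phi(n)},\qquad \|F\|_{\infty,\phi}=\sup_n|\hat F(n)|e^{\phi(n)}.
$$
The first norm is submultiplicative, and
\begin{equation}\label{eq:module}
\|FG\|_{\infty,\phi},\ \|GF\|_{\infty,\phi}\le\|G\|_{1,\phi}\|F\|_{\infty,\phi}.
\end{equation}
We write $e_n(\theta)=e^{2\pi in\theta}$ and $\partial_\omega=\omega\cdot\nabla$, so that $\partial_\omega e_n=2ik_ne_n$.

\section{Proof of Theorem A}\label{sec.3}

We consider systems $X'=M(\theta+x\omega)X$ with $M:\T^\nu\to\mathfrak{su}(1,1)$. The rotation number of such a system is the mean angular velocity of $u$, where $(u,\bar u)$ is a nonzero solution. Conjugation by $B:\T^\nu\to\mathrm{SU}(1,1)$ replaces $M$ with $B^{-1}MB-B^{-1}\partial_\omega B$. It preserves the Lyapunov exponent and uniform hyperbolicity. It also preserves the rotation number if $B$ is homotopic to a constant.

Let $J=\operatorname{diag}(1,-1)$. A \emph{normal form} with label $n$ is a function
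\begin{equation}\label{eq:nf}
A=ik_nJ+T,\qquad T=\begin{pmatrix}ir&we_n\\ \bar we_{-n}&-ir\end{pmatrix},\qquad r\in\R,\ w\in\C.
\end{equation}
We have $T^2=-\mu^2I$, where $\mu^2=r^2-|w|^2$. The substitution $X=e^{i\pi n\theta J}\tilde X$ turns $A$ into the constant $T(0)$. Thus the Lyapunov exponent of $A$ is zero if $\mu^2\ge0$. If $\mu^2<0$, then $A$ is uniformly hyperbolic, with Lyapunov exponent $|\mu|\le|w|$ and rotation number $k_n$.

Set $K_j=2^jN$ and $\eta_j=\frac a2(2K_j)^{-b}$. Then $\eta_0=2^{-b-1}a\eta$, $\eta_j=2^{-bj}\eta_0$, and
\begin{equation}\label{eq:etaj}
|k_m|\ge2\eta_j\quad\text{for }0<|m|\le2K_j.
\end{equation}

\begin{prop}\label{prop:kam}
There are $\Lambda,\sigma_2,C$, depending only on $a,b,\nu,\alpha$, with the following property. Let $A_0$ be a normal form with label $0$ whose parameters obey $w_0=0$ or $|r_0|,|w_0|\le\eta_0$. Let $F_0:\T^\nu\to\mathfrak{su}(1,1)$ obey $\|F_0\|_{\infty,\phi+\Lambda\chi}\le\epsilon\le\sigma_2\eta_0$, and let $L$ be the Lyapunov exponent of $A_0+F_0$.

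$(1)$ If $L>0$, then $A_0+F_0$ is uniformly hyperbolic, and its rotation number is some $k_n$ with $|k_n-r_0|\le4\eta_0$. Either $n=0$ or $L\le C\epsilon e^{-\phi(n)-2\chi(n)}$.

$(2)$ If $r_0=0$ and $|w_0|=\eta_0$, then $L>0$ and $n=0$.
\end{prop}

\begin{proof}
Let $\delta_j=D2^{-j\alpha/2}$, where $D$ is fixed below, and let $\Lambda=2+\sum_{j\ge0}\delta_j$. We use the weights $\phi_j=\phi+(2+\sum_{i\ge j}\delta_i)\chi$ and write $\|\cdot\|_{1,j}$, $\|\cdot\|_{\infty,j}$ for the corresponding norms. Until $D$ is fixed, no constant depends on it.

We construct conjugate systems $A_j+F_j$ with
\begin{equation}\label{eq:ind1}
\epsilon_j:=\|F_j\|_{\infty,j}\le2^{-8bj}\epsilon.
\end{equation}
Here $A_j$ is a normal form that is either diagonal or obeys
\begin{equation}\label{eq:ind2}
|n|\le K_j,\qquad |r|\le2\eta_0,\qquad |w|e^{\phi_j(n)}\le2\eta_0.
\end{equation}
Step $j$ has two stages.

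\smallskip
\emph{First stage.} Suppose that $w\ne0$ and $\mu^2>\eta_j^2$. Choose $\mu$ with the sign of $r$ and conjugate by
$$
P=\frac1{\sqrt{2\mu(\mu+r)}}\begin{pmatrix}r+\mu&iwe_n\\-i\bar we_{-n}&r+\mu\end{pmatrix}\in\mathrm{SU}(1,1).
$$
This map is homotopic to a constant, because its diagonal entries are constant. We have $\partial_\omega P=ik_n[J,P]$ and $TP=i\mu PJ$, so $A_j$ becomes $i(k_n+\mu)J$. By \eqref{eq:ind2}, $\|P^{\pm1}\|_{1,j}\le C\eta_0/\eta_j$. If $w=0$ or $\mu^2\le\eta_j^2$, we do not conjugate. In all cases we obtain a system $A+F$ with
$$
\epsilon_j':=\|F\|_{\infty,j}\le C2^{2bj}\epsilon_j.
$$

If now $A=i\varrho J$ is diagonal, we call the step \emph{diagonal}. If in addition $|\varrho-k_n|>\eta_j$ for all $|n|\le K_j$, we call it \emph{non-resonant}. In a diagonal step where this fails, we choose $|n|\le K_j$ with $|\varrho-k_n|\le\eta_j$ and regard $A$ as a normal form with label $n$, $r=\varrho-k_n$ and $w=0$. Every step that is not non-resonant is called \emph{resonant}. In a resonant step, \eqref{eq:ind2} holds and $\mu^2\le\eta_j^2$.

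\smallskip
\emph{Second stage.} We split $F=F^0+F^\flat+F^\sharp$ and solve
\begin{equation}\label{eq:hom}
\partial_\omega Y-[A,Y]=F^\flat.
\end{equation}

In a non-resonant step, $F^0$ is the diagonal part of $\hat F(0)$, and $F^\sharp$ consists of the modes $|m|>K_j$. The divisors in \eqref{eq:hom} are $2ik_m$ with $m\ne0$, and $2i(k_m\pm\varrho)$. All of them are at least $2\eta_j$ in modulus, so Lemma~\ref{lem:count} gives $\|Y\|_{1,j}\le C\epsilon_j'/\eta_j$.

In a resonant step we decompose $F=\sum_mF^{(m)}$, where $F^{(m)}$ lies in the space
$$
\mathcal B_m=\left\{\begin{pmatrix}xe_m&ye_{m+n}\\y'e_{m-n}&-xe_m\end{pmatrix}:x,y,y'\in\C\right\}.
$$
Then $\|F^{(m)}\|_{1,j}\le3\epsilon_j'$. We let $F^0=F^{(0)}$ and $F^\sharp=\sum_{|m|>2K_j}F^{(m)}$. Since $|n|\le K_j$, all Fourier modes of $F^\sharp$ again have length greater than $K_j$.

The space $\mathcal B_m$ is invariant under $S=[T,\cdot\,]$, and on it the left side of \eqref{eq:hom} equals $(t-S)Y$ with $t=2ik_m$. From $T^2=-\mu^2I$ we get $S^3=-4\mu^2S$, and hence
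$$
(t-S)^{-1}=\frac1t\Big(I+\frac{tS+S^2}{t^2+4\mu^2}\Big).
$$
For $0<|m|\le2K_j$ we have $|t^2+4\mu^2|\ge3k_m^2$ by \eqref{eq:etaj}. By \eqref{eq:ind2}, $S$ has norm at most $16\eta_0$ with respect to $\|\cdot\|_{1,j}$. So $(t-S)^{-1}$ has norm at most $C2^{2bj}/|k_m|$, and Lemma~\ref{lem:count} gives $\|Y\|_{1,j}\le C2^{2bj}\epsilon_j'/\eta_j$.

In both cases the three parts of $F$ take values in $\mathfrak{su}(1,1)$. So does $Y$, since it is the unique solution with the prescribed modes. Also
\begin{equation}\label{eq:Y}
\|Y\|_{1,j}\le C2^{5bj}\epsilon_j/\eta_0\le C2^{-3bj}\sigma_2\le1
\end{equation}
if $\sigma_2$ is small. By \eqref{eq:hom},
$$
e^{-Y}Ae^Y-e^{-Y}\partial_\omega e^Y=A-\int_0^1e^{-sY}F^\flat e^{sY}\,ds.
$$
Conjugation by $e^Y$ therefore produces the normal form $A_{j+1}=A+F^0$ and the perturbation
$$
F_{j+1}=F^\sharp+(e^{-Y}Fe^Y-F)-\int_0^1(e^{-sY}F^\flat e^{sY}-F^\flat)\,ds.
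$$
We have $\|F^\sharp\|_{\infty,j+1}\le\epsilon_j'\exp(-\delta_j2^{j\alpha})$. Together with \eqref{eq:module} and \eqref{eq:Y}, this gives
$$
\epsilon_{j+1}\le C2^{7bj}\epsilon_j\big(\exp(-D2^{j\alpha/2})+\epsilon_j/\eta_0\big).
$$
We fix $D$ large and then $\sigma_2$ small. Then $\epsilon_{j+1}\le2^{-8b}\epsilon_j$, which proves \eqref{eq:ind1}. We may also assume that
\begin{equation}\label{eq:sumeps}
\sum_j\epsilon_j'\le C\epsilon\le\eta_0/4.
\end{equation}
Adding $F^0$ changes each of $r$ and $we^{\phi_j(n)}$ by at most $\epsilon_j'$. Every string of resonant steps with a given label starts with $|r|\le\eta_0$, and with either $w=0$ or $n=0$, $w=w_0$. So \eqref{eq:sumeps} gives \eqref{eq:ind2}, and the induction is complete.

\smallskip
\emph{Conclusion.} At a diagonal step, $L\le\sup_\theta|F(\theta)|\le C(N)\epsilon_j'$. If $L>0$, there are thus only finitely many diagonal steps. From some point on the label $n$ is constant and $P$ is not used. By \eqref{eq:Y} the conjugacies converge uniformly, and by the conjugation equation so do their derivatives along $\omega$. The limit system is a normal form with label $n$ and Lyapunov exponent $L>0$. Hence it is uniformly hyperbolic with rotation number $k_n$, and $L,|r|\le|w|$.

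If $n\ne0$, this label was assigned at the last diagonal step, when $w$ was zero. By \eqref{eq:sumeps}, the limit obeys $|w|e^{\phi(n)+2\chi(n)}\le C\epsilon$.

To bound $k_n-r_0$, we follow the number $k_n+r$ through the construction. Relabeling does not change it. The second stages change it by at most $\eta_0/4$ in total. A conjugation by $P$ changes it by $|r-\mu|\le|w|$ and resets $w$ to zero, so these changes add up to at most $|w_0|+\eta_0/4$. In the limit $|r|\le2\eta_0$. This proves $(1)$.

In case $(2)$, \eqref{eq:sumeps} shows that $|r|\le\eta_0/4$ and $|w|\ge3\eta_0/4$ at all steps. No step is diagonal, and the limit is hyperbolic with label $0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $E\ge-\eta_0^2$ and $p=\max(\sqrt{|E|},\eta_0)$. For a real solution of $-\psi''+V\psi=E\psi$, put $u=\psi'+ip\psi$. Then $(u,\bar u)$ solves the system with
\begin{equation}\label{eq:schr}
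M=ipJ+\frac{p^2-E+U}{2p}\begin{pmatrix}-i&i\\-i&i\end{pmatrix}.
\end{equation}
Its Lyapunov exponent and rotation number are those of $H_V$ at $E$. It is uniformly hyperbolic exactly when $E\notin\cS_V$ \cite{J}.

Proposition~\ref{prop:kam} applies with $r_0=(p^2+E)/(2p)$, $|w_0|=(p^2-E)/(2p)$ and $\epsilon=2\ve/p$, provided that $2\ve\le\sigma_2\eta_0^2$. This condition fixes $\sigma_0$. By part $(2)$, the energy $-\eta_0^2$ lies in the resolvent set and has rotation number zero, so it lies below the spectrum. By part $(1)$, the Lyapunov exponent vanishes on $\cS_V$. On the gap $G_n$, part $(1)$ gives $L(E)\le C\ve p^{-1}e^{-\phi(n)-2\chi(n)}$ and $k_n\le r_0+4\eta_0\le5p$. Hence $p\ge c\max(k_n,\eta)$, and the theorem follows.
\end{proof}

\section{The Geometry of a Comb Set}\label{sec.4}

Recall that $\cS$ is \emph{homogeneous} if $|\cS\cap(E-\epsilon,E+\epsilon)|\ge c\epsilon$ for some $c>0$, all $E\in\cS$ and all $\epsilon>0$. In this section $\cS$ is a comb set with $\kappa_*>0$, and constants may depend on $\cS$. Let $H=\max h_n$. The maximum principle gives
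\begin{equation}\label{eq:im}
\Im k-H\le\Im\zeta(k)\le\Im k,\qquad k\in\Pi.
\end{equation}

\begin{lemma}\label{lem:geom}
$(1)$ $|G_n|\le C|n|h_n$.

$(2)$ There is $\gamma>0$ such that $|\rho(E)-\rho(E')|\le C|E-E'|^\gamma$ for real $E,E'$ sufficiently close.

$(3)$ The set $\cS$ is homogeneous.
\end{lemma}

\begin{proof}
$(1)$ Let $x^\pm=(E_n^\pm-\uE)^{1/2}$. Consider $\Im k$ as a function of $\zeta$, and extend it evenly to the lower half-plane. It is harmonic in $(\C\setminus\R)\cup(x^-,x^+)$, and it is at least $|\Im\zeta|$. By the maximum principle it dominates $|\Im\sqrt{(\zeta-x^-)(\zeta-x^+)}|$. Evaluating at the midpoint gives $x^+-x^-\le2h_n$.

Next, $\Pi\subset\C_+$. Comparing the harmonic measures of $[0,k_n]$ at $iy$ in the two domains and letting $y\to\infty$, we see that the $\zeta$-image of $[0,k_n]$ has Lebesgue measure at most $k_n$. So $x^+\le k_n+2\sum_lh_l\le C|n|$, and $(1)$ follows.

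$(2)$ By \eqref{eq:sep} and the decay of the heights, there is $C_0\ge1$ such that $\min(h_n,h_l)\le C_0|k_n-k_l|$ for $n\ne l$. Put $c_0=1/(8C_0)$. The slits of height at least $s/2$ are then $4c_0s$-separated. Call $t+is$ \emph{good} if $t$ is at distance at least $c_0s$ from their bases. For given $s$, every closed interval of length $2c_0s$ contains such a $t$.

Start at a good point $t+is$ and move up to $t+2is$. Then move horizontally by at most $c_0s$, away from the nearest slit of height at least $s$. In this way we reach a good point of height $2s$, and the path stays at distance at least $c_0s$ from $\partial\Pi$. By Harnack's inequality, $\Im\zeta$ changes by a bounded factor along the path. We repeat this until the height exceeds $H+1$ and use \eqref{eq:im}. For some $A$ we obtain
$$
\Im\zeta(t+is)\ge cs^A\quad\text{at all good points with }s\le1.
$$

Let $\uE\le E<E'$, and let $I\subset(\rho(E),\rho(E'))$ be an open interval of length $r\le1$. Choose a good point $k^*$ of height $r/10$ whose real part is within $r/10$ of the midpoint of $I$. Comparison with the half-strip over $I$ shows that $\partial\Pi\cap\{\Re k\in I\}$ has harmonic measure at least $c$ at $k^*$. Its $\zeta$-image lies in an interval of length $(E'-\uE)^{1/2}-(E-\uE)^{1/2}\le(E'-E)^{1/2}$. Therefore
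$$
(E'-E)^{1/2}\ge c\Im\zeta(k^*)\ge cr^A.
$$
Since $\rho=0$ on $(-\infty,\uE]$, this proves $(2)$.

$(3)$ We argue as in \cite{DGL2,LYZZ}. Regard $(-\infty,\uE)$ as a gap with label $0$. Let $E\in\cS$ and let $\epsilon$ be small. By $(2)$ and \eqref{eq:sep}, all gaps that meet $(E-\epsilon,E+\epsilon)$, with at most one exception, have labels $|n|\ge c\epsilon^{-\gamma/b}$. By $(1)$, their total length is at most $\epsilon/2$. The exceptional gap lies on one side of $E$, so $|\cS\cap(E-\epsilon,E+\epsilon)|\ge\epsilon/2$. Larger values of $\epsilon$ are covered by this bound and by $\sum|G_n|<\infty$.
\end{proof}

\section{Lower Bounds for the Period Matrix}\label{sec.5}

Let $\cS$ be a comb set. Put $\cO_M=\{n\in\cO:|n|\le M\}$ and $\cS_M=[\uE,\infty)\setminus\bigcup_{n\in\cO_M}G_n$. In this section and the next, $m=(m_n)_{n\in\cO}$ denotes a finitely supported integer vector, and
$$
|m|=\sum_n|m_n|,\qquad n(m)=\sum_nm_nn\in\zv,\qquad f_m(t)=\sum_nm_n\mathbf 1_{(-k_n,k_n)}(t).
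$$

Let $m$ be supported in $\cO_M$. Let $u_{M,m}$ be the bounded harmonic function on $\C\setminus\cS_M$ whose value on each band is the sum of the $m_n$ over the gaps to the right of that band. Set
$$
\cE_M(m)=\pi\int_{\C_+}|\nabla u_{M,m}|^2.
$$
This is a quadratic form in $m$. We will see in Section~\ref{sec.6} that it is given by the period matrix of $\cS_M$. Since $\cS_{M+1}\subset\cS_M$, Dirichlet's principle shows that $\cE_M(m)$ is non-increasing in $M$. We define
$$
\cE(m)=\lim_{M\to\infty}\cE_M(m).
$$

Call a bounded, locally Lipschitz function $F$ on $\Pi$ \emph{admissible} for a step function $f$ if $\cD(F):=\int_\Pi|\nabla F|^2<\infty$ and $F(k)\to f(t)$ as $k\to t$, for every real $t\notin\{k_n:n\in\zv\}$. Transplant $u_{M,m}$ to the right half of $\Pi$ and reflect it in the imaginary axis. The result is admissible for $f_m$, and $\cE_M(m)=\frac\pi2\cD(F)$ by conformal invariance. Thus \emph{a lower bound for $\frac\pi2\cD(F)$ over all $F$ admissible for $f_m$ is a lower bound for $\cE(m)$}.

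\begin{prop}\label{prop:energy}
Assume that $h_n\le K\eta e^{-\chi(n)}$ for all $n\ne0$. There is $C_K$, depending only on $K,a,b,\nu,\alpha$, such that the following holds with $q_n=C_K\eta^{-1}h_ne^{\chi(n)}$.

$(1)$ $e^{-\cE(m)}\le\prod_nq_n^{|m_n|}$.

$(2)$ If $K=1/2$, then also $|k_{n(m)}|\,e^{-\cE(m)}\le C\eta|m|^2\prod_nq_n^{|m_n|}$.
\end{prop}

\begin{proof}
\emph{Step 1: the influence of the other slits.} We claim that
\begin{equation}\label{eq:beta}
\beta_n:=\frac12\sum_{l\ne0,n}\log\Big(1+\frac{h_l^2}{(k_l-k_n)^2}\Big)\le C(K)\jb{n}^{\alpha/2}.
\end{equation}
Each term is at most $\log(1+x_l)$, where $x_l=h_l/|k_l-k_n|$. Consider the shell $(q-1)N<|l|\le qN$, on which $h_l\le K\eta e^{-(q-1)^\alpha}$. By \eqref{eq:sep}, at most one $l$ in the shell has $|k_l-k_n|<\frac a2(2qN)^{-b}$. By Lemma~\ref{lem:count}, the sum of the $x_l$ over the remaining $l$ is at most $CKq^be^{-(q-1)^\alpha}$. For the exceptional $l$, \eqref{eq:sep} gives $x_l\le CK\jb{n}^bq^be^{-(q-1)^\alpha}$, and we use $\log(1+x)\le Cx^{\alpha/(2b)}$. Summing over $q$ proves \eqref{eq:beta}.

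\smallskip
\emph{Step 2: boundary values $0$ and $1$.} Let $S\subset\R$ be a symmetric union of $p\ge1$ bounded intervals with disjoint closures. Assume that its endpoints are $\pm k_n$, $n\in T$, where $T\subset\cO$ has $p$ elements. Let $0\le F\le1$ be admissible for $\mathbf 1_S$.

For $n\in\pm T$, let $k_{n'}$ be an endpoint nearest to $k_n$, $n'\neq n$, and put $r_n=\min(\eta,\frac12|k_n-k_{n'}|)$. The half-disks with centers $k_n$ and radii $r_n$ are disjoint. Each endpoint serves as $k_{n'}$ at most twice, so \eqref{eq:sep} gives
\begin{equation}\label{eq:radii}
\prod_{n\in\pm T}r_n\ge\prod_{n\in\pm T}\tfrac a2\,\eta\jb{n}^{-3b}.
\end{equation}

Consider the semicircle with center $k_n$ and radius $s\in(h_n,r_n)$. It meets the slit at $k_l$ only if $d\le s\le(d^2+h_l^2)^{1/2}$, where $d=|k_l-k_n|$. These radii form a set of $ds/s$-measure at most $\beta_n$. For all other $s$, the function $F$ passes from $0$ to $1$ along the semicircle. By the Cauchy--Schwarz inequality, the integral of $|\nabla F|^2$ over the semicircle is then at least $1/(\pi s)$.

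Let $\cD_0$ be the part of $\cD(F)$ that comes from the half-disks. Integrating in $s$, we get
\begin{equation}\label{eq:D0}
\frac\pi2\cD_0\ge\frac12\sum_{n\in\pm T}\Big(\log\frac{r_n}{h_n}-\beta_n\Big)
\ge\sum_{n\in T}\log\frac{a\eta}{2h_n\jb{n}^{3b}e^{\beta_n}}\ge\sum_{n\in T}\log\frac1{q_n}.
\end{equation}
Here we used \eqref{eq:radii} and \eqref{eq:beta}, and we chose $C_K$ so that $\frac2a\jb{n}^{3b}e^{\beta_n}\le C_Ke^{\chi(n)}$.

\smallskip
\emph{Step 3: the scales larger than $\eta$.} Keep the setting of Step~2 and assume that $K=1/2$, so that all slits are shorter than $\eta$. Let $\ell$ be the length of the longest interval in $S$. Write $\cD(F)=\cD_0+\cD_1+\cD_2$, where $\cD_2$ comes from $\{\Im k>\eta\}$. Put $g(t)=F(t+i\eta)$. We integrate $\nabla F$ along the vertical segments at distance more than $\eta$ from the endpoints, and use $0\le g\le1$ elsewhere. This gives
$$
\|g-\mathbf 1_S\|_{L^2}^2\le\eta(\cD_1+4p)=:\delta.
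$$

For $0<r<\ell$, every progression $t+r\Z$ enters and leaves $S$. Hence $\|\mathbf 1_S(\cdot+r)-\mathbf 1_S\|_{L^2}^2\ge2r$, and so $\|g(\cdot+r)-g\|_{L^2}^2\ge2r-4\sqrt{2r\delta}$. If $\delta<\ell$, then Dirichlet's principle and Douglas' formula for the half-plane give
$$
\frac\pi2\cD_2\ge\frac12\int_0^\infty\|g(\cdot+r)-g\|_{L^2}^2\frac{dr}{r^2}
\ge\int_\delta^\ell\big(r-2\sqrt{2r\delta}\big)\frac{dr}{r^2}\ge\log\frac\ell\delta-6.
$$
The resulting inequality is trivial if $\delta\ge\ell$. Since $\log(\cD_1+4p)\le\log(4p)+\cD_1$, we conclude that
\begin{equation}\label{eq:D12}
\frac\pi2(\cD_1+\cD_2)\ge\log\frac\ell{4p\eta}-6.
\end{equation}

\smallskip
\emph{Step 4: decomposition into levels.} Let $F$ be admissible for $f_m$, $m\ne0$. For integers $i\ge0$, the functions
$$
F_i^\pm=\min\big(1,\max(0,\pm F-i)\big)
$$
are admissible for the indicator functions of the sets $S_i^\pm=\{\pm f_m>i\}$. Their gradients are supported on essentially disjoint sets, so $\sum\cD(F_i^\pm)\le\cD(F)$. The nonempty sets $S_i^\pm$ are as in Step~2, and $k_n$ is an endpoint of exactly $|m_n|$ of them. Adding up \eqref{eq:D0} over these sets proves $(1)$.

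The sets $S_i^\pm$ consist of $|m|$ intervals in total, and $\int f_m=2k_{n(m)}$. One of these intervals therefore has length at least $2|k_{n(m)}|/|m|$. For the set that contains it we use \eqref{eq:D12} in addition to \eqref{eq:D0}. Since $p\le|m|$, this proves $(2)$.
\end{proof}

When the heights are not small, finitely many of the $q_n$ may be large. To handle these labels we use the quadratic growth of $\cE$.

\begin{prop}\label{prop:global}
Assume that $\kappa_*>0$, and let $X(m)=\sum_n|m_n||n|^\alpha$. For each $0<\kappa<\kappa_*$ there is $C=C(\cS,\kappa)$ such that $\cE(m)\ge\kappa X(m)-C$ for all $m$.
\end{prop}

\begin{proof}
Choose $\kappa<\kappa'<\kappa''<\kappa_*$, and choose $N$ with $N^{-\alpha}<\kappa_*-\kappa''$. Proposition~\ref{prop:energy} applies with some $K$, and $q_n\le e^{-\kappa''|n|^\alpha}$ for $|n|$ larger than some $M_0$. Hence, with a constant $C'$,
\begin{equation}\label{eq:g1}
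\cE(m)\ge\kappa''X(m)-C'\sum_{n\in\cO_{M_0}}|m_n|.
\end{equation}

Let $M_1>M_0$ and $n\in\cO_{M_0}$. Choose $0<s_0<\min(1,k_n)$ so that $[k_n-s_0,k_n+s_0]$ contains no other $k_l$ with $|l|\le M_1$. For $0<s<s_0$, let $\Gamma_s$ be the union of the left, top and right sides of the rectangle $[k_n-s,k_n+s]\times[0,H+s]$, where $H=\max h_l$. For all but countably many $s$, this path avoids the slits. Its length is at most $2H+4$, and the paths are disjoint. For $F$ admissible for $f_m$, the Cauchy--Schwarz inequality gives
$$
\int_0^{s_0}|f_m(k_n-s)-f_m(k_n+s)|^2\,ds\le(2H+4)\cD(F).
$$
On the other hand, $|f_m(k_n-s)-f_m(k_n+s)|\ge|m_n|-\sum_{|l|>M_1}|m_l|$. Therefore
$$
|m_n|\le C(M_1)\sqrt{\cE(m)}+M_1^{-\alpha}X(m).
$$

We fix $M_1$ so large that $C'(\#\cO_{M_0})M_1^{-\alpha}\le\kappa''-\kappa'$. Then \eqref{eq:g1} yields $\cE(m)+C\sqrt{\cE(m)}\ge\kappa'X(m)$. Since $C\sqrt{\cE}\le(\kappa'/\kappa-1)\cE+C''$, the proposition follows.
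\end{proof}

\section{Proof of Theorem B}\label{sec.6}

Let $\cS$ be a comb set with $\kappa_*>0$. By Lemma~\ref{lem:geom}, it is homogeneous and $\sum|G_n|<\infty$. We need two known facts.

\smallskip
$(a)$ (\cite{Cr,SY}) For $Q\in\cR(\cS)$ one has $|Q-\uE|\le\sum|G_n|$, and
\begin{equation}\label{eq:green}
G(x,x;\lambda)=\frac1{2\sqrt{\uE-\lambda}}\prod_{n\in\cO}\frac{\mu_n(x)-\lambda}{\sqrt{(E_n^--\lambda)(E_n^+-\lambda)}},\qquad \mu_n(x)\in\overline{G_n}.
\end{equation}
If $\mu_n(0)\in G_n$, then $\mu_n(0)$ is a pole of exactly one of the two half-line Weyl functions at $x=0$. The points $\mu_n(0)$, together with this information, form the \emph{Dirichlet data} of $Q$. They range over a product of circles indexed by $\cO$. The map from $\cR(\cS)$, with the topology of locally uniform convergence, to this product is a homeomorphism. The same statements hold for $\cS_M$.

\smallskip
$(b)$ (\cite{IM,BBEIM}) On the hyperelliptic curve of $\cS_M$, take as $a$-cycles the equally oriented ovals over $\overline{G_n}$, $n\in\cO_M$. The period matrix is then $iB$ with $B$ real and positive definite, and
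$$
\Theta_M(z)=\sum_{m\in\Z^{\cO_M}}e^{-\pi\langle Bm,m\rangle+2\pi imz}>0,\qquad z\in\T^{\cO_M}.
$$
The set $\cR(\cS_M)$ consists exactly of the functions
\begin{equation}\label{eq:IM}
\bar Q_M-2\partial_x^2\log\Theta_M(z+x\Omega^M),\qquad z\in\T^{\cO_M}.
\end{equation}
The constant $\bar Q_M$ depends only on $\cS_M$, and $\pi\Omega^M_n$ is the value on $G_n$ of the rotation number $\rho_M$ of these potentials.

\begin{lemma}\label{lem:finite}
We have $\pi\langle Bm,m\rangle=\cE_M(m)$, and $\Omega_n^M\to n\omega$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\varpi=g(\lambda)\,d\lambda$ be the holomorphic differential with $a$-periods $m_n$. The function $g$ is real on $\R\setminus\cS_M$ and imaginary on the bands, and $2\int_{G_n}g=m_n$. Hence $u_{M,m}=2\Re\int_\lambda^\infty\varpi$ on $\C_+$, and $|\nabla u_{M,m}|=2|g|$. The curve consists of four half-planes, so Riemann's bilinear relation gives
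$$
\langle Bm,m\rangle=\frac i2\int\varpi\wedge\bar\varpi=4\int_{\C_+}|g|^2=\frac1\pi\cE_M(m).
$$

Let $L_M$ be the Lyapunov exponent of the potentials in $\cR(\cS_M)$, and extend $L$ to $\C$ by $L(\bar\lambda)=L(\lambda)$. Both functions differ from $|\Im\sqrt{\lambda-\uE}|$ by a bounded amount; see \eqref{eq:im}. Their difference is harmonic off $\cS_M$, and $L_M=0$ on $\cS_M$. So $0\le L-L_M\le\sup_{|n|>M}h_n$ on $\C$. The measures $d\rho_M$ and $d\rho$ are one half of the distributional Laplacians of $L_M$ and $L$. Therefore $\rho_M\to\rho=k_n$ on $G_n$.
\end{proof}

By Proposition~\ref{prop:global}, $\sum_me^{-\cE(m)/2}<\infty$. We may thus define a continuous real function on $\T^\cO$ by
$$
\Theta(z)=\sum_me^{-\cE(m)+2\pi imz}.
$$

\begin{lemma}\label{lem:pos}
$\Theta(z)>0$ for all $z\in\T^\cO$.
\end{lemma}

\begin{proof}
We follow \cite{RS}. For each class $\gamma$ of integer vectors modulo $2$, let
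$$
v_\gamma(z)=\sum_{m\in\gamma}e^{-\cE(m)/2+2\pi imz}\in\R.
$$
As a limit of quadratic forms, $\cE$ obeys $\cE(m)+\cE(m')=\frac12\cE(m+m')+\frac12\cE(m-m')$. The pairs $(m+m',m-m')$ are exactly the pairs of vectors in a common class. Hence
$$
\Theta(z+y)\Theta(z-y)=\sum_\gamma v_\gamma(z)v_\gamma(y).
$$
Take $y=0$, apply the Cauchy--Schwarz inequality, and use the identity again with $y=z$. This gives
$$
\Theta(z)^4\le\sum_\gamma v_\gamma(z)^2\sum_\gamma v_\gamma(0)^2=\Theta(2z)\Theta(0)^3.
$$
So $\Theta(z)>0$ implies $\Theta(2z)>0$. Now $\Theta>0$ near $0$, and every point of $\T^\cO$ has the form $2^jz$ with $z$ as close to $0$ as we like.
\end{proof}

\begin{proof}[Proof of part $(1)$ of Theorem B]
Define
\begin{equation}\label{eq:tau}
\tau_z(\theta)=\Theta\big((z_n+n\theta)_{n\in\cO}\big)=\sum_me^{-\cE(m)+2\pi imz}\,e_{n(m)}(\theta).
\end{equation}
These functions are positive by Lemma~\ref{lem:pos}. Let $0<\kappa<\kappa'<\kappa_*$. Since $|n(m)|^\alpha\le X(m)$, Proposition~\ref{prop:global} gives
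\begin{equation}\label{eq:taubound}
\sum_n|\hat\tau_z(n)|e^{\kappa|n|^\alpha}\le\sum_me^{-\cE(m)+\kappa X(m)}\le C\prod_{n\ne0}\coth\frac{(\kappa'-\kappa)|n|^\alpha}2<\infty.
\end{equation}

The constants $\bar Q_M$ are the mean values of the potentials \eqref{eq:IM}, so they are bounded by $(a)$. We pass once and for all to a subsequence along which $\bar Q_M\to\bar Q$, and we put $Q_z(x)=\bar Q-2\partial_x^2\log\tau_z(x\omega)$.

Suppose that $z^M\in\T^{\cO_M}$ converge coordinatewise to $z$ along some further subsequence, and let $Q_M$ be the corresponding potentials \eqref{eq:IM}. We have $\cE_M\ge\cE$. By Lemma~\ref{lem:finite} and dominated convergence, $\Theta_M(z^M+x\Omega^M)\to\tau_z(x\omega)$ locally uniformly in $x$. The limit is positive, so $Q_M\to Q_z$ in the sense of distributions. The $Q_M$ are uniformly bounded, so the convergence is weak-$*$ in $L^\infty$. It follows that the solutions of the Schr\"odinger equations converge locally uniformly. Hence the Weyl functions and the Green functions converge for $\lambda\notin\R$.

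Fix $x$ and pass to a subsequence along which all the points $\mu_n(x)$ of $Q_M$ converge. Since $\sum|G_n|<\infty$, the Green function of $Q_z$ has the form \eqref{eq:green}. This function is real and holomorphic on $\R\setminus\cS$. Its boundary values are imaginary and nonzero almost everywhere on $\cS$. As $\cS$ is homogeneous, we conclude that $Q_z\in\cR(\cS)$. Taking for $z^M$ the restrictions of a given $z$, we see that this holds for every $z$.

Conversely, let $Q\in\cR(\cS)$. Let $Q_M\in\cR(\cS_M)$ have the same Dirichlet data as $Q$ in the gaps with $n\in\cO_M$. Write $Q_M$ in the form \eqref{eq:IM}, and pass to a subsequence with $z^M\to z$. By \eqref{eq:green}, $Q_z$ has the same points $\mu_n(0)$ as $Q$. If $\mu_n(0)\in G_n$, then one Weyl function of $Q_M$, the same one for all large $M$, is holomorphic across $G_n$. So is its limit. Thus $Q_z$ and $Q$ have the same Dirichlet data, and $Q=Q_z$ by $(a)$.
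\end{proof}

The sampling function of $Q_z$ is
\begin{equation}\label{eq:Q}
\bar Q-2\,\frac{\partial_\omega^2\tau_z}{\tau_z}+2\,\frac{(\partial_\omega\tau_z)^2}{\tau_z^2}.
\end{equation}

\begin{proof}[Proof of part $(2)$ of Theorem B]
Let $\alpha=1$. By \eqref{eq:taubound}, the $\tau_z$ are holomorphic in the strip $\max_j|\Im\theta_j|<\kappa_*/(2\pi)$ and uniformly bounded in each smaller strip. On $\T^\nu$ they are at least $\min\Theta>0$. Hence they are uniformly bounded away from zero in some common strip, and both claims follow from \eqref{eq:Q}.

Let $\alpha<1$, $0<\kappa<\kappa_*$ and $\phi(n)=\kappa|n|^\alpha$. Since $\phi(jn)/j\to0$, the only characters of the Banach algebra with norm $\|\cdot\|_{1,\phi}$ are the evaluations at points of $\T^\nu$. So $\tau_z$ is invertible in this algebra. It depends continuously on $z$, and therefore $\|1/\tau_z\|_{1,\phi}$ is bounded on the compact set $\T^\cO$. The derivatives in \eqref{eq:Q} are bounded in this algebra by \eqref{eq:taubound}, applied with a larger $\kappa$.
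\end{proof}

\begin{proof}[Proof of part $(3)$ of Theorem B]
Let $\sigma=\ve/\eta^2\le\sigma_1\le1/2$. Proposition~\ref{prop:energy} applies with $K=1/2$. The numbers $p_n=q_ne^{\phi(n)}$, $n\ne0$, obey
$$
p_n\le C\sigma\,\frac{\eta\,e^{-\chi(n)}}{\max(|k_n|,\eta)}.
$$
By \eqref{eq:shell}, for small $\sigma_1$ we have
\begin{equation}\label{eq:pn}
\sum_{n\ne0}p_n\le\frac13,\qquad \sup_n|k_n|p_n\le C\sigma\eta.
\end{equation}

To a vector $m$ with $|m|=j\ge1$ we assign a $j$-tuple $(n_1,\dots,n_j)$ in which $\operatorname{sgn}(m_n)\,n$ occurs $|m_n|$ times. Different vectors give different tuples. Moreover $n(m)=\sum n_i$, so $\phi(n(m))\le\sum\phi(n_i)$. Write $\tau=\tau_z$. From \eqref{eq:tau} and Proposition~\ref{prop:energy}$(1)$ we get $\|\tau-1\|_{1,\phi}\le\sum_{j\ge1}3^{-j}=1/2$. Hence $\|\tau\|_{1,\phi}\le2$ and $\|1/\tau\|_{1,\phi}\le2$.

By Proposition~\ref{prop:energy}$(2)$ and \eqref{eq:pn}, for every $l\in\zv$,
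\begin{align*}
k_l^2|\hat\tau(l)|e^{\phi(l)}
&\le C\eta\sum_{j\ge1}j^2\sum_{n_1+\dots+n_j=l}\big(|k_{n_1}|+\dots+|k_{n_j}|\big)p_{n_1}\cdots p_{n_j}\\
&\le C\sigma\eta^2\sum_{j\ge1}j^3\,3^{1-j}\le C\ve.
\end{align*}
In the second line, the index that carries the factor $|k_{n_i}|$ is determined by the other $j-1$ indices, and we sum over those freely. Thus $\|\partial_\omega^2\tau\|_{\infty,\phi}\le C\ve$. The inequality $2|k_nk_l|\le k_n^2+k_l^2$ then gives
$$
\|(\partial_\omega\tau)^2\|_{\infty,\phi}\le\|\partial_\omega^2\tau\|_{\infty,\phi}\|\tau\|_{1,\phi}\le C\ve.
$$
The claim follows from \eqref{eq:Q} and \eqref{eq:module}.
\end{proof}

\section{Proof of Theorems $I$, $I'$ and $III$}\label{sec.7}

\begin{proof}[Proof of Theorem $I'$]
Let $\sigma=\min(\sigma_0,\sigma_1/C_A)$ and $\ve\le\sigma$. Choose $N=(\sigma/\ve)^{1/(2b)}\ge1$, so that $\ve=\sigma\eta^2$ and
$$
\Lambda\chi(n)=\Lambda\sigma^{-\alpha/(2b)}\big(\ve^{1/(2b)}|n|\big)^\alpha.
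$$
If $C_2$ is large enough, Theorem~A applies. So $\cS_V$ is a comb set and $V\in\cR(\cS_V)$. The heights satisfy the hypothesis of Theorem~B$(3)$ with $C_A\ve$ in place of $\ve$. Hence $|d(n)|\le C_AC_B\ve e^{-\phi(n)}$. All potentials in $\cR(\cS_V)$ have the same mean $\bar Q$, and it is zero because $V$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem $I$]
Let $\alpha=1$, $C_1=C_2$ and $\kappa=\kappa_0-C_1\ve^{1/(2b)}$. For small $\ve$ we have $\kappa\ge\kappa_0/2$. Theorem~$I'$ with $\phi(n)=\kappa|n|$ gives $\cR(\cS_V)\subset\cP(\omega,C_1\ve,\kappa)$. If $\ve$ is small enough, every $Q\in\cP(\omega,C_1\ve,\kappa)$ satisfies the hypothesis of Theorem~$I'$ with $\phi=0$ and with $C_1\ve$ in place of $\ve$. Such a $Q$ is therefore reflectionless. This proves $(1)$.

The class $\cP(\omega,C_1\ve,\kappa)$ is compact in the $\ell^1$ distance, and $\ell^1$ convergence implies locally uniform convergence. The two topologies thus agree on this class, and $(2)$ follows from fact $(a)$ of Section~\ref{sec.6}.
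\end{proof}

\begin{proof}[Proof of Theorem $III$]
Let $\alpha=1$. We show that the Lyapunov exponent vanishes on $\cS_V$ and that $\kappa_*>0$. The theorem then follows from parts $(1)$ and $(2)$ of Theorem~B.

Choose $\kappa'>0$ with $|c(n)|\le Ce^{-2\kappa'|n|}$. Put $\phi(n)=\kappa'|n|$ and take $N\ge\Lambda/\kappa'$. For $E$ above some $E_*$, Proposition~\ref{prop:kam} applies to \eqref{eq:schr} with $p=\sqrt E$. At these energies, $L=0$ on the spectrum and $L\le Ce^{-\kappa'|n|}$ on $G_n$.

Let $E_0\in\cS_V$. There are $\kappa'=\kappa'(E_0)>0$ and a constant $A_0\in\mathfrak{su}(1,1)$ such that the system at $E_0$ is analytically conjugate to $A_0+F$, with $\sup_n|\hat F(n)|e^{2\kappa'|n|}$ as small as we wish. Define $\phi$ and $N$ from this $\kappa'$ as before. The matrix $A_0$ is not hyperbolic, because $E_0\in\cS_V$ and uniform hyperbolicity is an open condition. After a constant conjugation, it is therefore diagonal or has norm at most $\eta_0$. So Proposition~\ref{prop:kam} applies after a suitable conjugation. The same conjugation works for all $E$ in an open interval around $E_0$, and it shifts the rotation number by a fixed $k_l$, where $l$ is its degree. In this interval, $L=0$ on the spectrum and $L\le Ce^{-\kappa'|n-l|}$ on $G_n$ for $n\ne l$.

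Finitely many such intervals cover $\cS_V\cap(-\infty,E_*]$. Together with $(E_*,\infty)$, they cover all but finitely many gaps. Hence $\kappa_*>0$.
\end{proof}

\section{Proof of Theorem $II$}\label{sec.8}

Let $V$ be as in part $(1)$ or $(2)$, and let $\uE=\min\cS_V$. Then $V$ is even, entire and reflectionless, and $\uE\le0$ because $V$ has mean zero. By Sturm's oscillation theory, the equation $-\psi''+V\psi=\uE\psi$ has a positive solution. Adding its reflection, we may take $\psi$ to be even. Put
$$
p=\psi'/\psi,\qquad Q=V-2p'.
$$

\begin{lemma}\label{lem:darboux}
We have $Q\in\cR(\cS_V)$.
\end{lemma}

\begin{proof}
The function $p$ solves $p'+p^2=V-\uE$ on the whole line. So it is bounded, and hence $Q$ is bounded. With $A=\partial_x-p$, we have $H_V-\uE=A^*A$ and $H_Q-\uE=AA^*$. The two spectra therefore agree away from $\uE$. The spectrum of an almost periodic operator has no isolated points, so $\uE$ belongs to both.

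The operator $A$ maps the two Weyl solutions of $H_V$ at $\lambda$ to those of $H_Q$. It changes their logarithmic derivatives $y_\pm$ to $-p+(\uE-\lambda)/(y_\pm-p)$. A potential is reflectionless exactly when $y_+=\overline{y_-}$ almost everywhere on the spectrum \cite{SY}. This relation is preserved, because the M\"obius map is real for real $\lambda$.
\end{proof}

The function $\psi$ is entire and even, so $\varphi(y)=\psi(iy)$ is real for real $y$. It solves
\begin{equation}\label{eq:sturm}
\varphi''+(V(iy)-\uE)\varphi=0,\qquad V(iy)-\uE\ge\sum_nc(n)\cosh(2k_ny).
\end{equation}
Each zero $y_1$ of $\varphi$ is simple, and it produces a double pole of $Q$ at $x=iy_1$.

\begin{proof}[Proof of Theorem $II$]
$(1)$ The coefficient in \eqref{eq:sturm} is at least $\sum c(n)>0$. By Sturm comparison, $\varphi$ has a zero, so $Q$ is not entire. By Lemma~\ref{lem:darboux} and Theorem~$I$, $Q$ is quasi-periodic with frequency $\omega$. If $\kappa(Q)$ were infinite, $Q$ would be entire.

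$(2)$ Put $k=|k_n|$. Here $\psi$ is the periodic ground state, so $Q(x)=\sum_{j\in\Z}d(jn)e^{2ijk_nx}$. This series is holomorphic for $2k|\Im x|<\kappa(Q)|n|$. The coefficient in \eqref{eq:sturm} is at least $\ve e^{-\kappa_0|n|}e^{2ky}$. It is therefore at least $4k^2$ for $y\ge y_0$, where
$$
2ky_0=\log^+\frac{4k^2e^{\kappa_0|n|}}\ve.
$$
By Sturm comparison, $\varphi$ has a zero $y_1\in[y_0,y_0+\pi/(2k)]$. Hence $\kappa(Q)|n|\le2ky_1\le2ky_0+\pi$, as claimed.

$(3)$ Since $4\pi^2/2500<e^{-\pi-1}$, part $(2)$ shows that
\begin{equation}\label{eq:low}
\Delta(\ve)\ge1/|n|\quad\text{whenever}\quad|n\omega|\le\sqrt\ve/50\ \text{ and }\ |n|\ge5/\kappa_0.
\end{equation}
For small $\ve$ and $n\ne0$, the second condition follows from the first by \eqref{eq:dc}. By the pigeonhole principle, for each integer $R\ge1$ there is $n\ne0$ with $|n|\le\nu R$ and $|n\omega|\le|\omega|R^{1-\nu}$. Take the least $R$ with $|\omega|R^{1-\nu}\le\sqrt\ve/50$. Then \eqref{eq:low} gives $\Delta(\ve)\ge c(\omega)\ve^{1/(2\nu-2)}$.

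Finally, suppose that $|n\omega|\le C|n|^{-b}$ along a sequence $|n|\to\infty$, with $b$ as in the statement. Take $\ve=2500(n\omega)^2$. Along this sequence, \eqref{eq:low} gives $\Delta(\ve)\ge1/|n|\ge c\,\ve^{1/(2b)}$.
\end{proof}

\end{document}
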